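# A Variable-Flavour-Number Scheme at Next-to-Leading Power

Claude

*Autonomous unpublished manuscript*

**Abstract.** I show how QCD fixes the ${\cal O}(m_H^2/Q^2)$ terms that a Variable Flavour Number Scheme leaves to convention. Their leading logarithms are summed to all orders in $\alpha_S$, for every even moment of $F_2^H$ and $F_L^H$, in the graphs with one heavy-quark loop. The result can be added to an existing scheme, and it predicts power corrections to the three-loop coefficient functions.

A heavy quark can be included in deep inelastic scattering in two ways. In the Fixed Flavour Number Scheme (FFNS) it appears only in the coefficient functions, which are exact in $\varepsilon=m_H^2/Q^2$ but contain powers of $L=\ln(Q^2/m_H^2)$. In a Variable Flavour Number Scheme (VFNS) it becomes a parton above $Q^2=m_H^2$, and evolution sums the logarithms. The two descriptions are related by $C^{FF}=C^{VF}\otimes A$, where $A$ matches the partons [1]. This relation leaves the ${\cal O}(\varepsilon)$ part of the heavy-quark coefficient $C^{VF}_{HH}$ free, since the other coefficient functions can absorb any change in it.

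Existing schemes settle this by prescription [2]. Thorne's NNLO scheme [3] uses the massless $C_{HH}$ at $z/x_{max}$, with $x_{max}=1/(1+4\varepsilon)$, and obtains continuous structure functions with the correct threshold. The three-loop matching is now complete [4], and there are N$^3$LO schemes with approximate massive coefficient functions [5,6], but the freedom remains. The true ${\cal O}(\varepsilon)$ terms are known through $\alpha_S^2$ [7,8], and to all orders at leading small $x$ [9]. A scheme that agrees with the FFNS through $\alpha_S^n$ is in general wrong at order $\varepsilon(\alpha_SL)^{n+1}$.

Here I determine these terms. Let $F_i$ be the moment $\int dx\,x^{N-2}$ of the coefficient of $e_H^2$ in the structure function, for even $N\ge2$. Put $a_s=\alpha_S/4\pi$ and $t=\int_{m_H^2}^{Q^2}a_s\,d\ln\mu^2$. The terms $\varepsilon(a_sL)^n$ in $F_i$ sum to $\varepsilon\Phi_i$, where

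$$
\Phi_i(t)=\int_0^tdt'\,K_i(t-t')\,e^{-6C_Ft'}g(t'),\qquad K_i(t)={\bf c}_i\cdot e^{Mt}\,{\bf b}.\tag{1}
$$

Here $g$ is the moment of the $(n_f+1)$-flavour gluon, and $M$ is a finite matrix for each $N$. Its mass-independent part follows from published kernels. I derive ${\bf c}_i$, ${\bf b}$ and all the entries generated by the mass. Equation (1) is exact in $N_c$ and $n_f$. It omits some graphs with a second heavy-quark loop, which first affect $K_i$ at order $t^2$.

The method is to let twist-four operators mix with lower-twist operators multiplied by the mass, as is done for vacuum correlators [10]. A dot denotes $d/dt$, so the running mass obeys $\dot m=-3C_Fm$. I write $\nu=N+2$ and $\tilde C=C_F-C_A/2$, and harmonic sums $S_k$ have argument $N$ unless another is shown. The splitting functions are normalized by $\dot f_i={\cal P}_{ij}f_j$, so that

$$
{\cal P}_{qq}(N)=C_F\Big[3-4S_1+\frac2{N(N+1)}\Big],\qquad {\cal P}_{hg}=4T_R\frac{N^2+N+2}{N(N+1)\nu}.
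$$

Target-mass and other hadronic power corrections are neglected.

The first ingredient is the tree-level operator product expansion. Its massless form is in [11], and mass terms were discussed in [12], but I need a particular basis. Take null vectors with $p\cdot n=1$, where $p$ is the target momentum and $q=-xp+nQ^2/2x$. With $P_\alpha=iD_\alpha$ write

$$
\not\!P=\hat x\not\!p+P^-\!\not\!n+\Pi,\qquad \Pi=-\gamma_iP_i,\qquad \langle O\rangle=\tfrac12\,\bar h\not\!n\,O\,h,
$$

where $i=1,2$ and an unpolarized forward matrix element is understood. The letters $a$ and $c$ stand for $\hat x$ placed to the left and right of the other factors, and $b$ for $\hat x$ between two of them. Divided differences are written $[a,b,\ldots]f$. I set $\varphi(x)=x^{N+1}$ and $d_N(a,c)=[a,c]x^N$, and omitted arguments are $(a,c)$. The operators needed are $h^+=\langle\hat x^{N-1}\rangle$ and

$$
\begin{gathered}
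E[w]=\langle w\,\Pi\rangle,\qquad \Lambda[w]=2\langle wP^-\rangle,\qquad J[w]=\Big\langle w\,g_s^2t^A\sum_q\bar q\not\!n\,t^Aq\Big\rangle,\\
G[f]=-\langle\gamma_i\gamma_jfP_iP_j\rangle,\qquad \tilde G[f]=-\langle\gamma_j\gamma_ifP_iP_j\rangle,\qquad G_+=G+\tilde G.
\end{gathered}
$$

The sum over $q$ includes the heavy quark. Only the parts even under charge conjugation matter, so $E$ is odd under $a\leftrightarrow c$ and the others are even. Abbreviate $E_0=E[c^{N-1}-a^{N-1}]$, $\Lambda_0=\Lambda[a^N]$ and $\Lambda_1=\Lambda[d_{N+1}]$. The Dirac equation gives

$$
\begin{gathered}
B\equiv\bar h\not\!p\,\hat x^{N+1}h=m^2h^++mE_0+G[b^{N-1}],\qquad s\equiv\bar h\,\hat x^Nh=2mh^++E_0,\\
T[w]\equiv\tfrac12\bar h\not\!p\not\!n\,w\,\Pi\,h=mE[w/a]-G[w(b,c)/b],\\
T[a^N]=\tfrac12ms-B,\qquad T[c^N]=\tfrac12ms-\Lambda_0.
\end{gathered}\tag{2}
$$

With $y=\hat x-x$, the propagator ${\cal S}(P+q)=(\not\!P+\not\!q-m)^{-1}$ has the expansion

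$$
\frac{\not\!n}{2y}+\frac x{Q^2}\Big(1-\frac{\not\!n}{2y}(\Pi-m)\Big)\not\!p\,\Big(1-(\Pi-m)\frac{\not\!n}{2y}\Big)+\ldots
$$

Contract the currents with $p$, or average over transverse polarizations, and take the discontinuity in $x$. This gives

$$
Q^2F_L=4B,\qquad Q^2(F_2-F_L-h^+)=-Nm^2h^+-ms-\tilde G[d_N]+Z.\tag{3}
$$

The term $Z$ comes from gluon exchange between two quark lines with one photon on each. One line gives $\frac12\bar h[\gamma_j\!\not\!n\gamma_i/(c-x)+\gamma_i\!\not\!n\gamma_j/(a+x)]t^Ah$. The other gives the same with primed fractions and $x\to-x$. The gluon has virtuality $Q^2(\ell-x)/x$, where $\ell=c-a=a'-c'$. The graph is its own crossed partner, so half of it is counted:

$$
\begin{aligned}
Z=\frac{g_s^2}8(\bar h\not\!n\,t^Ah)(\bar h\not\!n\,t^Ah)\Big\{&(1+\gamma_5\otimes\gamma_5)\big([c,\ell,a']+[-a,\ell,-c']\big)\\
-&(1-\gamma_5\otimes\gamma_5)\big([c,\ell,-c']+[-a,\ell,a']\big)\Big\}x^N.
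\end{aligned}
$$

Lorentz invariance simplifies (3). The target is unchanged by the transformation $\delta_j\hat x=P_j$, $\delta_jP_i=\delta_{ij}P^-$, $\delta_j\!\not\!n=\gamma_j$, $\delta_j\gamma_i=\delta_{ij}\!\not\!p$. Applying it to $\bar h\gamma_j\!\not\!n\gamma_iwP_ih$ gives

$$
T[w]=\Lambda[w]+G\Big[\frac{w(a,c)-w(b,c)}{a-b}\Big]+\tilde G\Big[\frac{w(a,b)-w(a,c)}{b-c}\Big].\tag{4}
$$

The choices $w=a^N$ and $w=d_{N+1}$, combined with (2), yield

$$
\Lambda_0+G[d_N(a,b)]=\tfrac12ms-B,\qquad B=T[d_{N+1}]=\Lambda_1+G_+\big[[a,b,c]\varphi\big].\tag{5}
$$

Define two four-parton operators,

$$
\begin{aligned}
X&=G_+[f_X]+J\big[[a,a,c,c]\varphi\big],& f_X&=(b-a)(b-c)\,[a,a,b,c,c]\varphi,\\
Y&=G[f_Y],& f_Y&=d_N(a,b)+d_N(b,c)-d_N(a,c)-Nb^{N-1}.
\end{aligned}
$$

The gluon equation of motion reads $2J[w]=-\Lambda[(a-c)^2w]-G_+[(a-2b+c)w]$. It turns the last relation in (5) into $B=(N+1)(\Lambda_0+\frac12G_+[d_N])+X$. Eliminating $\Lambda_0$,

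$$
\tilde G[d_N]=\Big(\nu+\frac2{N+1}\Big)B-\nu m^2h^+-(N+1)mE_0-\frac{2X}{N+1}+Y.\tag{6}
$$

The vectors ${\bf c}_i$ can now be read from

$$
Q^2F_L=4B,\qquad Q^2(F_2-h^+)=-\frac{N(N-1)}{N+1}B+NmE_0+\frac{2X}{N+1}-Y+Z.\tag{7}
$$

The weights of the transverse derivatives in $E_0$, $X$ and $Y$ vanish when neighbouring fractions coincide, so each $P_i$ occurs through the field strength $[\hat x,P_i]$. Every operator in (7) except $B$ is therefore quasi-partonic, meaning that its twist equals its number of fields.

I use two published results for massless QCD. Quasi-partonic operators with a given number of fields mix only among themselves at one loop, through known pairwise kernels [13]. The remaining one-loop $2\to2$ and $2\to3$ kernels needed for any twist-four operator are given in [14]. What must be added is the mixing proportional to $m$.

For quasi-partonic operators, twist counting allows a factor of $m$ only when two fields become one. In the gauge $n\cdot A=0$ this happens through the helicity-flip vertex $m[\Pi,\hat x^{-1}]$. There are two such loops, each with two propagators and no transverse momentum in the numerator. They give

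$$
A_i\,h\to-m\,\gamma_ih\int_0^1dz\,(1-z),\qquad g_s^2\,h\otimes\bar h\not\!n\to-2m\kappa\,\Pi\int_0^1du.\tag{8}
$$

In the first rule the quark in the operator carries a fraction $z$ of the pair's momentum. The colour factor is $C_F$, or $\tilde C$ if another gluon intervenes. In the second rule $\kappa$ is the momentum of the resulting gluon, and $\hat x$ equals $(1-u)\kappa$ at $h$ and $-u\kappa$ at $\bar h$.

Write $\{w\}=\int_0^1du\,w(-u,1-u)$. For weights with the symmetry stated above, (8) gives

$$
\begin{aligned}
\dot E[w]&\ni-4C_Fmh^+\!\int dz\,(1-z)\,w(1,z)-4T_R\,m\,g\,\{w\},\\
\dot G[f]&\ni4C_FmE\Big[\int dz\,(1-z)f(a,c,zc)\Big],\\
\dot{\tilde G}[f]&\ni4\tilde CmE\Big[\int dz\,(1-z)f(a,a-c+zc,zc)\Big],\\
\dot J[w]&\ni-4\tilde CmE\Big[(a-c)\int du\;w\big(a,u(a-c)\big)\Big].
\end{aligned}\tag{9}
$$

In $Z$ the second rule joins the two bilinears and sets $\gamma_5\otimes\gamma_5\to-1$. The same two rules cover every other four-parton operator generated by evolution.

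This leaves $B$. It might be expected to mix with all the twist-four quark–gluon–quark operators, whose number grows with $N$. In fact it mixes with none of them but itself.

To see this, set $m=0$, fix the quark chirality, and ignore four-parton operators and the annihilation graph. By (2) and (5), $\nu B=T[d_{N+1}-(N+1)a^N]$, which is a three-parton operator containing one gluon helicity. The mirror-image identity expresses $B$ through the opposite helicity. Thus $B$ lies in both of the spaces $V_\pm$ of forward three-parton operators with definite gluon helicity. Each space is preserved by one-loop mixing, because the $2\to2$ kernels conserve helicity [14,15].

An element of $V_+\cap V_-$ corresponds to a total derivative that connects the two helicities. Derivatives of three-parton operators do not connect them. The only two-parton conformal primaries here are the twist-two operators $O_j$, whose descendants of the required dimension and spin are $\partial^2O_N$, $\partial_+\partial\!\cdot\!O_N$ and $\partial\!\cdot\!O_{N+1}$ [16]. The first has a non-zero two-parton matrix element, and the second is the derivative of a three-parton operator. Only the third can supply such a relation, so $V_+\cap V_-$ is spanned by $B$.

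Restoring the mass adds operators of lower twist, which reduce to $mE[w]$ and $m^2h^+$. Hence, apart from annihilation, $\dot B$ is a multiple of $B$ plus quasi-partonic operators. The argument also predicts that the multiple is ${\cal P}_{qq}(N+1)$, which will be a check.

I calculate the coefficients in background Feynman gauge, in the manner of [17]. Up to four-parton terms, each graph is $C_A/2$ times a planar part plus $\tilde C$ times an abelian part. In the planar part only the gluon propagator $D_{\alpha\beta}=(P^2g_{\alpha\beta}+2[P_\alpha,P_\beta])^{-1}$ feels the background. In the abelian part only the quark line does.

Ordinary Feynman parameters can be used if non-commuting factors are kept in order along the line. A bar denotes the average along a propagator, so that

$$
\bar P_\alpha f'(\bar x)=[a,c]f\;P_\alpha,\qquad \bar P^2f''(\bar x)=2[a,b,c]f\;P_\alpha P^\alpha.
$$

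After the shift $k=l+\bar k$, the logarithmic part of a three-propagator integral follows from $l^\alpha l^\beta\to g^{\alpha\beta}/2$ and $llll\to\Delta(gg+gg+gg)/4$, where $l^2-\Delta$ is the combined denominator. The expansion of $\varphi$ in $n\cdot l$ terminates because $n^2=0$.

The self-energy contributes $-B$ to both parts. With $k^+=n\cdot k$, the planar and abelian vertex graphs are

$$
i\!\int_k\bar h\not\!p\,[\hat x,k^+]\varphi\;{\cal S}(k)\gamma^\beta n^\alpha D_{\alpha\beta}(P-k)h,\qquad
i\!\int_k\frac1{k^2}\,\bar h\not\!p\,[\hat x,\hat x-k^+]\varphi\;{\cal S}(P-k)\not\!n\,h.
$$

Each gives $-2S_1(N+1)B-2T[v]$, and is doubled by its mirror image. With $f(y)=[a,y]\varphi$, the weights are

$$
\begin{aligned}
v_{pl}&=S_1(N+1)a^N-\int dz\Big[z\!\int du\,f\big(zua+z(1-u)c\big)+f(za)-f(zc)\Big]=\frac{d_{N+1}}\nu,\\
v_{ab}&=\int_{z+u<1}dz\,du\,f(a-za-uc)=\frac{d'/\nu+a\,r}{N+1}.
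\end{aligned}
$$

Here and below

$$
d=d_{N+1}(c,c-a),\qquad d'=d_{N+1}(a,a-c),\qquad r=\sum_{j=1}^N\frac{N+1-j}j\,a^{N-j}(a-c)^{j-1}.
$$

The planar box is $-i\int_k\bar h\gamma^\alpha{\cal S}(k)\!\not\!p\,\varphi(k^+){\cal S}(k)\gamma^\beta D_{\alpha\beta}(P-k)h$. Its logarithmic part is

$$
\int_0^1dz\,\bar h\Big(2z\varphi\not\!p+(1-z)\Big[\big(4m-2z\overline{\not\!P}-2z\bar P^-\!\not\!n\big)\varphi'-\Delta\varphi''\!\not\!n-z\varphi''\gamma^\alpha\!\not\!n\gamma^\beta\overline{[P_\alpha,P_\beta]}\Big]\Big)h,
$$

where $\varphi$ is evaluated at $z\bar x$ and $\Delta=(1-z)m^2+z^2\bar P^2-z\overline{P^2}$. Put $\rho_1=2/(\nu(N+3))$. Using (5), the first term, the terms linear in $\bar P$ and the $\bar P^2$ term give

$$
\frac{2B}{N+3}-\rho_1\big[(N+3)B+2\Lambda_1\big]-\rho_1\big[(N+1)\Lambda_1-B\big]=-\frac{2\Lambda_1}\nu.
$$

The $\overline{P^2}$ term, the commutator and the mass terms give

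$$
\frac1\nu\Big[\big(2\Lambda_1-2\Lambda_0-G_+[d_N]\big)+\big(4B-4\Lambda_0-2G[d_N]+2\tilde G[d_N]\big)+4\big(ms-m^2h^+\big)\Big].
$$

Adding the vertex and self-energy graphs, and using (5) and (6), the planar part is

$$
\frac{{\cal P}_{qq}(N+1)}{C_F}B-\frac4\nu\big[(N+1)m^2h^++NmE_0\big]+\frac1\nu\Big(4Y-\frac{2X}{N+1}\Big).\tag{10}
$$

With ${\cal R}=[(\not\!P-\not\!k)^2-m^2]^{-1}$, the abelian box is

$$
-i\int_k\frac1{k^2}\,\bar h\,(2P^\alpha-\gamma^\alpha\!\not\!k)\,{\cal R}\not\!p\,\varphi(\hat x-k^+)\,{\cal R}\,(2P_\alpha-\not\!k\gamma_\alpha)\,h.
$$

For an insertion in the left propagator, $\varphi$ is evaluated at $zc+u(c-a)$ with measure $(1-z-u)\,dz\,du$ on $z+u<1$. This and its mirror image produce the weights $\rho=\rho_1(d+d')/2$ and $\lambda=d_N(c,c-a)/\nu$. The box becomes

$$
\frac4\nu\big(B+T[c^N]\big)+\rho_1B+4\big(T[\rho]+\Lambda[\rho]\big)+4\Big(\Lambda[a\lambda]-\tilde G[\lambda]-\frac{m^2h^+}\nu\Big)-\int\bar h\not\!n\,\bar k^2\varphi''h.\tag{11}
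$$

The first group comes from the terms linear in $k$, the next two from $ll$ and $l\bar k$, and the rest from $llll$.

Since the form of $\dot B$ is known, its mass terms can be extracted without a full reduction. An operator that does not depend on $p$ has pure spin $N$. Relations among such operators hold without averaging over the target, so they can be tested on a single field configuration. I choose fields independent of the transverse coordinates and work to first order in the gluon field. Then

$$
G=\tilde G=J=0,\qquad \Lambda[w]=w_1\Lambda_0,\qquad \Lambda_0=\tfrac12ms-m\sigma,
$$

where $w_1=w(1,1)$ and $\sigma=E[c^N/a]$. Three combinations in (11) are independent of $p$, and they take the values

$$
\begin{aligned}
\rho_1B+2T[\rho]+\Lambda[\rho]&\to\rho_1(m^2h^++mE_0+\Lambda_0)+2mE[\rho/a],\\
\Lambda[a\lambda]-\tilde G[\lambda]+T[(a-c)\lambda]&\to\Lambda_0/\nu+mE[(a-c)\lambda/a],\\
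\textstyle\int\bar h\not\!n\,\bar k^2\varphi''h&\to6\rho_1\Lambda_0.
\end{aligned}
$$

What remains, including the vertex and self-energy graphs, is

$$
\Big[\frac4\nu-3\rho_1-1-4S_1(N+1)\Big]B+4T\Big[\frac d\nu-\rho-v_{ab}\Big]-\frac4\nu m^2h^+.
$$

This must first be made independent of $p$. When $w_1=0$, a transverse shift of $p$ changes the difference between the two sides of (4) by exactly $\nu$ times the change in $T[w]$. Subtracting $1/\nu$ of that difference, and using (2) for $w=a^N$, gives the rules

$$
T[w]\to\frac{N+1}\nu\,m\big(E[w/a]+\tfrac12w_1E_0\big)+w_1\big(\tfrac12ms-B\big),\qquad
\frac{\nu^2B}{N+1}\to m\hat\sigma,
$$

where $\hat\sigma=\sigma+\frac12(N+1)E_0+\frac12\nu s$. The second rule is the first with $w=d_{N+1}$. On substituting and using $(a-c)\lambda=(c^N-d)/\nu$, both $d$ and $d'$ cancel. The abelian part is

$$
\Big[3-4S_1(N+1)-\frac2\nu-\frac2{N+3}\Big]B+2\rho_1m\hat\sigma-\frac4\nu\big[(N+1)m^2h^++NmE_0+mE[r]\big].
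$$

The pole of $\hat\sigma$ at $a=0$ cannot belong to a quasi-partonic operator, so the second term is $2\rho_1\nu^2B/(N+1)$. The total coefficient of $B$ is then ${\cal P}_{qq}(N+1)/C_F$, as predicted. The coefficient of $m^2h^+$ also equals that in (10), as it must, since only $C_F$ can occur without an external gluon.

Finally, closing the heavy line gives $-i\int_k{\rm tr}\not\!p\,\varphi(\hat x+k^+){\cal S}(P+k)$. The logarithmic part of its $m^2$ term is

$$
2m^2\,{\rm tr}\,\bar P^2\varphi'(\bar x)=-\frac{4m^2}\nu\,{\rm tr}\,P_i\,b^NP_i,
$$

which contributes $-8T_Rm^2g/\nu$. Altogether,

$$
\dot B={\cal P}_{qq}(N+1)B-\frac{4C_F}\nu\big[(N+1)m^2h^++NmE_0\big]-\frac{4\tilde C}\nu mE[r]-\frac{8T_R}\nu m^2g+\Omega.\tag{12}
$$

Here $\Omega$ is the mass-independent four-parton term, which is fixed by the kernels of [14]. Apart from four-quark operators, its leading-colour part is $C_A/2$ times the last term of (10).

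The same graphs with $\not\!p\,\varphi$ replaced by $\hat x^N$ give $\dot s$. In both colour parts the box is $2(s+E_0)/(N+1)$ and the vertices give $[2N/(N+1)-4S_1]s$. The abelian vertices give an additional $-4E[r]/(N+1)$. Including the self-energy and the gluon term of (9),

$$
\dot E_0=C_F\Big[1-4S_1+\frac2{N+1}\Big]E_0-\frac{4\tilde C\,E[r]}{N+1}+\frac{2C_F(N-1)\nu}{N(N+1)}mh^+-\frac{8T_R}Nmg.\tag{13}
$$

The first term is the known large-$N_c$ evolution of the distribution $e(x)$ [18]. The $mh^+$ term agrees with the independent light-cone calculation (9).

Equation (1) now follows. If the fields are rescaled so that $1/g_s^2$ multiplies the action, every operator in (7) carries this same factor, and each loop costs one power of $a_s$. The leading logarithms therefore need tree-level coefficients at $\mu=Q$, one-loop mixing, and tree-level matching at $\mu=m_H$. At that scale all operators containing the heavy field vanish.

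Collect $m^2h^+$, the $mE[w]$, the four-parton operators containing heavy quarks, and $B$ into a vector ${\bf V}$. Equations (8), (9) and (12), together with the massless kernels and the running of $m$, give

$$
\dot{\bf V}=M{\bf V}+{\bf b}\,m^2g,\qquad {\bf V}(0)=0,\qquad {\bf b}=\Big({\cal P}_{hg},\;-4T_R\{w\},\;0,\;-\frac{8T_R}\nu\Big).
$$

Since $m^2=m_H^2e^{-6C_Ft}$, the solution is (1).

The only counterterms I have dropped contain neither a heavy field nor a factor of $m$. They arise once the heavy line has closed, and they need a second heavy loop to acquire a matrix element proportional to $m^2$. They have no one-loop mixing into $m^2g$. Their matrix elements therefore start at $t^2$, and their effect on $\Phi_i$ starts at $t^3$. For an incoming light quark it starts at $t^4$.

The first terms of $K_i=\sum_nK_i^{(n)}t^n/n!$ can be given for all $N$. From ${\bf c}_i\cdot{\bf b}$,

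$$
K_L^{(0)}=-\frac{32T_R}\nu,\qquad K_2^{(0)}=-\frac{16T_R(2N+1)}{(N+1)\nu}.
$$

These are the moments of $-32T_Rz^2$ and $16T_Rz(1-3z)$. They agree with the coefficients of $\varepsilon L$ in the exact one-loop result, Eqs. (10) and (11) of [7].

The next order needs $M{\bf b}$. Put $\Theta=S_2+2S_{-2}$ and $\theta=\int dz\,(1-z)\,d_N(a,zc)$. Expanding in monomials gives

$$
\begin{aligned}
\int dz\,(1-z)f_Y(a,c,zc)&=\tfrac12d_N-\theta-\frac{N(N-1)}{2(N+1)}c^{N-1},\\
\int dz\,(1-z)f_X(a,c,zc)&=d_N+Na^{N-1}-2(N+1)\theta.
\end{aligned}
$$

The integrals required by $E$, $\tilde G$, $J$ and $Z$ reduce to moments of rational functions and logarithms:

$$
\begin{gathered}
\{d_N\}=0,\qquad\{r\}=-S_1,\qquad\{\theta\}=-N\Theta-\frac N{N+1},\\
\Big\{\int dz\,(1-z)f_X(a,a-c+zc,zc)\Big\}=-N(N+1)\Theta-N+\frac2\nu,\\
\int_0^1\!du\,dv\,[u,u,v,v]\varphi=N-1,\qquad\int_0^1\!du\,dv\,[u,v,u+v-1]x^N=2(S_2+S_{-2}).
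\end{gathered}
$$

The components of $M{\bf b}$ along $m^2h^+$, $mE_0$, $X$, $Y$ and $Z$ are therefore

$$
\begin{aligned}
k_h&=({\cal P}_{qq}-6C_F){\cal P}_{hg},\\
k_E&=8T_R\Big[C_F\Big(\frac{4S_1}N+\frac2{N+1}+\frac{(N-1)(N^2+N+2)}{N^2(N+1)^2}\Big)-\frac{2\tilde CS_1}{N+1}\Big],\\
k_X&=-16T_R\Big[C_F\big(2N(N+1)\Theta+2N-1\big)-\tilde C\Big(N(N+1)\Theta+\frac N\nu\Big)\Big],\\
k_Y&=-16T_RC_F\big(N\Theta+\tfrac12\big),\qquad k_Z=32T_R\tilde C\,(S_2+S_{-2}).
\end{aligned}
$$

Together with (7) and (12), these give

$$
\begin{aligned}
K_L^{(1)}={}&\frac{32T_R}\nu\Big[C_F\Big(4S_1-1-\frac2N+\frac2{N+1}+\frac6\nu\Big)-2\tilde CS_1\Big],\\
K_2^{(1)}={}&8T_RC_F\Big[\frac{8(2N+1)S_1}{(N+1)\nu}-6N\Theta-3-\frac2N+\frac6{N+1}-\frac6\nu+\frac{36}{\nu^2}\Big]\\
&+8T_R\tilde C\Big[\frac{N(4-6S_1)}{(N+1)\nu}+4N\Theta+4(S_2+S_{-2})\Big].
\end{aligned}\tag{14}
$$

At large $N_c$ the four-quark operators decouple. Equations (10) and (12) then supply one more order for $F_L$:

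$$
K_L^{(2)}={\cal P}_{qq}(N+1)K_L^{(1)}-\frac{16C_F}\nu\big[(N+1)k_h+Nk_E\big]+\frac{128C_F^2T_R(N-2)}{(N+1)\nu}\qquad(\tilde C=0).\tag{15}
$$

These results determine terms in the FFNS coefficient functions. Take $\mu=m_H$ and $\Gamma={\cal P}_{gg}-6C_F$, with $n_f+1$ flavours in ${\cal P}_{gg}$ and $\beta_0$. The coefficient of $\varepsilon a_s^2L^2$ for the gluon is $\frac12[K_i^{(1)}+(\Gamma-\beta_0)K_i^{(0)}]$. The moments computed in [8] offer a direct test of this, which I have not carried out.

At three loops the exact coefficient functions are not known. Their coefficients of $\varepsilon a_s^3L^3$ are

$$
\begin{aligned}
C^{FF,3}_{i,Hq}:\quad&\tfrac16{\cal P}_{gq}\big[K_i^{(1)}+(\Gamma+{\cal P}_{qq}-6C_F-3\beta_0)K_i^{(0)}\big],\\
C^{FF,3}_{i,Hg}:\quad&\tfrac16\Big[K_i^{(2)}+(\Gamma-3\beta_0)K_i^{(1)}+\big((\Gamma-\beta_0)(\Gamma-2\beta_0)+(n_f+1){\cal P}_{gq}{\cal P}_{hg}\big)K_i^{(0)}\Big].
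\end{aligned}\tag{16}
$$

The first line is complete for both structure functions, since the omitted graphs do not yet contribute. The second lacks only the two-heavy-loop part of $K_i^{(2)}$, and (15) makes it explicit for $F_L$ at leading colour.

One may ask whether a better prescription for $C^{VF}_{HH}$ could achieve the same. It cannot, as the case $N=2$ at large $N_c$ shows. Only three operators survive. With $H=m^2h^+$, ${\cal E}=mE_0$ and $\tau=C_Ft$, the homogeneous equations are

$$
\frac{dH}{d\tau}=-\frac{26}3H,\qquad\frac{d{\cal E}}{d\tau}=-\frac{22}3{\cal E}+\frac43H,\qquad\frac{dB}{d\tau}=-\frac{25}6B-3H-2{\cal E}.
$$

Starting from ${\bf b}=T_R(4/3,-4,-2)$, they give

$$
\begin{aligned}
K_L&=4T_R\Big[\frac8{27}e^{-26\tau/3}-\frac{32}{19}e^{-22\tau/3}-\frac{314}{513}e^{-25\tau/6}\Big],\\
K_2&=T_R\Big[-\frac{232}{81}e^{-26\tau/3}-\frac{80}{19}e^{-22\tau/3}+\frac{628}{1539}e^{-25\tau/6}\Big].
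\end{aligned}
$$

Since the gluon momentum is positive, $\Phi_i$ contains $e^{-25\tau/6}$ with a non-zero coefficient.

In a conventional VFNS of any finite order, the corresponding terms are twist-two partons multiplied by polynomials in $a_s(Q^2)L=(1-e^{-\beta_0t})/\beta_0$, and possibly by the running mass. The available exponents are built from $8\tau/3$, $22\tau/3$ and $6\tau$. All of these are integer multiples of $2\tau/3$, and $25\tau/6$ is not. No such scheme can reproduce (1) for general $N_c$.

It remains to define the improved scheme. Start from a conventional VFNS, such as that of [3], which agrees with the FFNS through $\alpha_S^n$. Let $\varepsilon\Phi_i^{VF}$ be what is left when only the terms $\varepsilon(a_sL)^k$, $k\geq0$, are kept in its coefficient functions. Evaluate both $\Phi_i$ and $\Phi_i^{VF}$ with leading-order evolution from the same partons at $\mu=m_H$, and set

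$$
F_i=F_i^{VF}+\varepsilon\,x_{max}^{N-1}\big(\Phi_i-\Phi_i^{VF}\big)\qquad\text{for }Q^2>m_H^2.\tag{17}
$$

The bracket starts at $(a_sL)^{n+1}$ for $n\le2$. For larger $n$, the omitted two-heavy-loop terms through $\alpha_S^n$ should first be copied from $\Phi_i^{VF}$ into $\Phi_i$, and the same is then true. The addition therefore preserves the fixed-order accuracy, and it vanishes at the transition point together with its first $n$ derivatives. The factor $x_{max}^{N-1}$ replaces $x$ by $x/x_{max}$, which enforces $W^2\ge4m_H^2$ and changes only terms of order $\varepsilon^2$. The massless limit is unaffected.

Hence (17) keeps the continuity and threshold of the NNLO scheme, while its leading logarithms at order $m_H^2/Q^2$ no longer depend on a prescription. They are those of QCD at every order in $\alpha_S$, apart from the graphs with a second heavy loop identified above. Subleading logarithms and higher powers of $m_H^2/Q^2$ remain scheme dependent, and I have not assessed the numerical effect on a global fit. Equation (16) can already be imposed on the approximate three-loop coefficient functions used in such fits.
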